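\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Deterministic approximation of Klee's measure]{Deterministic approximation of Klee's measure in near-linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klee's measure problem asks for the volume of a union of $n$ axis-parallel boxes in a fixed dimension $d$. It can be solved exactly in $O(n^{d/2})$ time for $d \geq 3$ (Chan 2013). The sampling algorithm of Karp, Luby and Madras (1989) estimates the volume to relative error $\epsilon$ in $O(n/\epsilon^2)$ time.

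We show that near-linear time does not require randomness. For every fixed $d$, we give a deterministic algorithm with relative error $\epsilon$ and running time $n (\log n/\epsilon)^{O(1)}$. To our knowledge, no such algorithm was known in any dimension $d \geq 3$, even for constant $\epsilon$. The same bound holds for finding a point outside the boxes, when they leave an $\epsilon$ fraction of a cube uncovered.

We also maintain the estimate deterministically under insertions and deletions of boxes. For every fixed $d$ and $\delta > 0$, the amortized update time is $n^{\delta} \epsilon^{-O(1)}$.
\end{abstract}

\maketitle

\section{Introduction}
Suppose we are given $n$ axis-parallel boxes in $\R^d$, where $d$ is a constant, and we want to know the volume $V$ of their union. This is \emph{Klee's measure problem} \cite{klee}, one of the oldest problems of computational geometry. In the plane it takes $O(n \log n)$ time \cite{bentley, ps}. For $d \geq 3$, Overmars and Yap \cite{oy} solved it in $O(n^{d/2} \log n)$ time, which Chan \cite{chan13} improved to $O(n^{d/2})$. The growth of the exponent appears hard to avoid, since finding a $d$-clique in an $N$-vertex graph reduces to an instance with $O(N^2)$ boxes \cite{chan10}.

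The problem becomes much easier if we accept a small relative error $\epsilon$ and a small probability of failure. The algorithm of Karp, Luby and Madras \cite{klm} samples points from the boxes and runs in $O(n/\epsilon^2)$ time (see also \cite{bf}). Bringmann, Larsen, Nusser, Rotenberg and Wang \cite{blnrw} obtained $O((n + \epsilon^{-2}) \log^{2d+1} n)$ time, again by sampling.

Is this speedup due to the approximation, or to the randomness? The usual tools of derandomization do not answer the question. A union of boxes is a geometric form of a DNF formula, but deterministic counting algorithms for DNF, such as \cite{gmr}, take far more than linear time. The method of conditional expectations, applied to the sample points, would have to evaluate volumes of the very kind we are trying to compute. For $d = 3$ and $\epsilon = 0.01$, we know of no earlier deterministic bound better than the $O(n^{3/2})$ of the exact algorithm.

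\subsection{Outline of the method and results}
We show that approximation alone suffices, in every fixed dimension. Our algorithm selects whole cross-sections of the union, where the randomized algorithms select points. The error of a selection is controlled by a quadratic form, whose coefficients are union volumes in one dimension less. They can be estimated recursively, and the form can then be made small by conditional expectations.

In Section~\ref{sec:compress}, we carry out this selection in an arbitrary measure space. Any weighted family of sets can be replaced by $O(1/\eta^2)$ of its members, so that its total measure is preserved to relative error $\eta$, even after an unknown set is added to every member.

In Section~\ref{sec:static}, we apply this step at each node of a segment tree. This gives our main result, Theorem~\ref{thm:main}: a deterministic algorithm with relative error $\epsilon$ and running time
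$$
O\bigl( n \, (\epsilon^{-1} \log^2 n)^{2^d - 4} \bigr) \qquad (d \geq 3).
$$
We also use it to find uncovered points.

In Section~\ref{sec:lines}, we prove a weak regularity lemma, which approximates a subset of a grid by a signed sum of unions of axis-parallel lines. Its error is proportional to the sizes of the sets involved, however sparse they are.

In Section~\ref{sec:dynamic}, we use this lemma to handle insertions and deletions. For every fixed $\delta > 0$, Theorem~\ref{thm:dynamic} maintains the volume to relative error $\epsilon$, deterministically, in amortized time $n^{\delta} \epsilon^{-O(1)}$ per update.

Both bounds are polynomial in $1/\epsilon$, but the degree grows quickly with $d$ (and with $1/\delta$). We do not match the $\epsilon^{-2}$ dependence of the randomized algorithms.

\subsection{Computational model}
We count arithmetic operations and comparisons on real numbers, as is customary for this problem. For Theorem~\ref{thm:dynamic} we also apply floors and integer parts of logarithms to the input, in order to classify boxes by size and round them to a grid. Constants hidden by $O(\cdot)$, including those in exponents, may depend on the dimension. In Section~\ref{sec:dynamic} they may also depend on $\delta$.

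\subsection{Notation}
A \emph{box} is a non-empty set of the form $[a_1,b_1) \times \dots \times [a_d,b_d)$. We assume $n \geq 2$ and $0 < \epsilon \leq 1/2$. A number $\hat v$ is an \emph{$\epsilon$-estimate} of $v \geq 0$ if $|\hat v - v| \leq \epsilon v$. We write $[N] = \{1, \dots, N\}$, $\one_A$ for the indicator function of a set $A$, and $e_i$ for the $i$th unit vector.

\section{Compressing a weighted family of sets}
\label{sec:compress}
Fix a measure $\mu$. All sets in this section have finite measure.

\begin{definition}
A \emph{weighted family} $\mathcal F$ of size $N$ is a list of pairs $(w_1, U_1), \dots, (w_N, U_N)$, where $w_i > 0$ and $U_i$ is a set. Its \emph{value} on a set $H$ is
$$
\Phi_{\mathcal F}(H) = \sum_{i=1}^N w_i \, \mu(U_i \cup H).
$$
\end{definition}

In our application, $U_i$ is a cross-section of the boxes processed so far, $w_i$ is its thickness, and $H$ comes from boxes which have not yet been processed. We want a small family with nearly the same value on every $H$.

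This is a form of approximating the mean of a set of vectors by a few of them. Greedy algorithms for that task are known from kernel herding \cite{herding} and from coresets for the mean \cite{for, mjf}; the latter also use the device of appending extra coordinates to the vectors. Here we cannot afford to write down the vectors, and we know their inner products only approximately. So we state the greedy step for a matrix which need not be positive semidefinite. It is the method of conditional expectations for a quadratic objective (compare \cite{luby, harris}), applied to $T$ independent draws from a distribution $p$.

\begin{lemma}
\label{lem:greedy}
Let $\Gamma$ be a symmetric $N \times N$ matrix, let $p$ be a probability vector, and let $S(q) = (q-p)^{\top} \Gamma (q-p)$. For any integer $T \geq 1$, we can find in $O(N^2 + NT)$ time a probability vector $q$ with at most $T$ non-zero entries and
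$$
S(q) \leq \frac{1}{T} \sum_i p_i S(e_i).
$$
\end{lemma}
\begin{proof}
Compute the numbers $C_{ij} = (e_i - p)^{\top} \Gamma (e_j - p)$ in $O(N^2)$ time, and let $\kappa = \sum_i p_i C_{ii} = \sum_i p_i S(e_i)$. Having chosen indices $i_1, \dots, i_t$, choose $i_{t+1}$ to be an index $i$ minimizing
$$
C_{ii} + 2 \sum_{a \leq t} C_{i_a i}.
$$
Since $\sum_i p_i C_{ji} = 0$ for every $j$, the $p$-average of this expression is $\kappa$, so its minimum is at most $\kappa$. After $T$ steps we have $\sum_{a,b \leq T} C_{i_a i_b} \leq T \kappa$. Thus $q = \frac{1}{T} \sum_a e_{i_a}$ has $S(q) \leq \kappa/T$. With running sums, each step takes $O(N)$ time.
\end{proof}

\begin{theorem}
\label{thm:compress}
Let $0 < \eta \leq 1$, $T = \lceil 128/\eta^2 \rceil$ and $\theta = \eta^2/4096$. Suppose we are given the weights of a family $\mathcal F$ of size $N$, and a $\theta$-estimate $m_{ij} = m_{ji}$ of $\mu(U_i \cup U_j)$ for all $i,j \in [N]$. There is an algorithm $\mathrm{COMPRESS}$, running in $O(N^2 + NT)$ time, which assigns new weights to at most $T$ of the sets so that the resulting family $\mathcal F'$ satisfies
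$$
|\Phi_{\mathcal F'}(H) - \Phi_{\mathcal F}(H)| \leq \eta \, \Phi_{\mathcal F}(H) \qquad \text{for every set $H$.}
$$
\end{theorem}
\begin{proof}
Write $a_i = \mu(U_i)$ and $m_i = m_{ii}$. Then $a_i \leq 2 m_i$ and $|a_i - m_i| \leq 2 \theta m_i$. If every $m_i$ is zero, then all the sets are null, and we return $U_1$ with weight $\sum_i w_i$. Otherwise, by rescaling the weights, and rescaling $\mu$ together with the estimates, we may assume
$$
\sum_i w_i = 1, \qquad \sum_i w_i m_i = 1.
$$

Let $r_i = 2/(1+m_i)$ and $p_i = w_i/r_i$, so that $p$ is a probability vector. For the analysis, define vectors in the Hilbert space $\R^2 \oplus L^2(\mu)$ by
$$
v_i = r_i \cdot (1, \ m_i, \ \one_{U_i}).
$$
They satisfy $\|v_i\|^2 = r_i^2 (1 + m_i^2 + a_i) \leq r_i^2 (1+m_i)^2 = 4$.

\textbf{The selection.} Since $\mu(U_i \cap U_j) = a_i + a_j - \mu(U_i \cup U_j)$, we estimate $\langle v_i, v_j \rangle$ by
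$$
\Gamma_{ij} = r_i r_j (1 + m_i m_j + m_i + m_j - m_{ij}).
$$
The error is
$$
|\Gamma_{ij} - \langle v_i, v_j \rangle| \leq 2 \theta r_i r_j (a_i + a_j) \leq \frac{16 \theta (m_i + m_j)}{(1+m_i)(1+m_j)} \leq 16 \theta.
$$
Let $D(q) = \| \sum_i (q_i - p_i) v_i \|^2$, and let $S$ be as in Lemma~\ref{lem:greedy}. Any probability vector $q$ has $\|q-p\|_1 \leq 2$, and hence $|D(q) - S(q)| \leq 64 \theta$. Also, $\sum_i p_i D(e_i)$ is the variance of $v_i$ for $i$ drawn from $p$, which is at most $4$. So the vector $q$ given by Lemma~\ref{lem:greedy} has
\begin{equation}
\label{eq:D}
D(q) \leq \frac{4 + 64 \theta}{T} + 64 \theta \leq \frac{4}{T} + 128 \theta \leq \frac{\eta^2}{16}.
\end{equation}
We return the sets with $q_i > 0$, with weights $w'_i = q_i r_i$.

\textbf{The error.} Let $A = \sum_i w_i a_i$ and $g = \sum_i w_i \one_{U_i}$. Define $A'$ and $g'$ in the same way from $w'$, and let $W' = \sum_i w'_i$. Then
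$$
\sum_i (q_i - p_i) v_i = \Bigl( W' - 1, \ \sum_i w'_i m_i - 1, \ g' - g \Bigr),
$$
and by (\ref{eq:D}) each of the three components has norm at most $\eta/4$. We have $|A - 1| \leq 2 \theta$ and $|A' - \sum_i w'_i m_i| \leq 4 \theta$, so $|A' - A| \leq \eta/4 + 6 \theta$. Now
$$
\Phi_{\mathcal F}(H) = A + \mu(H) - \langle g, \one_H \rangle, \qquad \Phi_{\mathcal F'}(H) = A' + W' \mu(H) - \langle g', \one_H \rangle.
$$
By the Cauchy--Schwarz inequality,
$$
|\Phi_{\mathcal F'}(H) - \Phi_{\mathcal F}(H)| \leq \frac{\eta}{4} + 6 \theta + \frac{\eta}{4} \mu(H) + \frac{\eta}{4} \sqrt{\mu(H)} \leq \Bigl( \frac{3 \eta}{4} + 6 \theta \Bigr) \max(1, \mu(H)).
$$
On the other hand, $\Phi_{\mathcal F}(H) \geq \max(A, \mu(H)) \geq (1 - 2 \theta) \max(1, \mu(H))$. The theorem follows, since $3 \eta/4 + 6 \theta \leq \eta (1 - 2 \theta)$.
\end{proof}

\section{Klee's measure problem}
\label{sec:static}
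The union has up to $2n-1$ distinct cross-sections orthogonal to the last axis, and each can involve all $n$ boxes. It would be too expensive to apply Theorem~\ref{thm:compress} to all of them at once. Instead we alternately merge and compress along a binary tree. This pattern is familiar from deterministic constructions of $\epsilon$-approximations \cite{matousek} and of sample spaces for automata \cite{mrs, harris}. The point here is that a box which spans the parent of a node only contributes to the unknown set $H$, and so can be ignored at that node.

\subsection{The VOLUME algorithm}
Let $L = \lceil \log_2 n \rceil + 2$. Recursive calls will never have more than $n$ boxes, and we use the same $L$ in all of them.

Write each box as $B = B' \times I_B$, where $B' \subseteq \R^{d-1}$ and $I_B$ is an interval. The endpoints of these intervals cut out at most $2n-1$ elementary intervals. Take these, in order, as the leaves of a balanced binary tree, which has at most $L$ levels. For a node $u$, let $I_u$ be the union of the leaves below it. We \emph{store} $B$ at each maximal node $u$ with $I_u \subseteq I_B$. This is the usual segment tree \cite{ps}; it can be built in $O(L)$ time per box, and it stores each box at no more than two nodes of any level.

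Let $\mu$ be Lebesgue measure on $\R^{d-1}$, and let $H_u$ be the union of the projections $B'$ of the boxes stored at $u$. Every set in the algorithm is a union of such projections. We represent it by a list of boxes, sorted by index and without repetitions, so that two sets can be united in linear time.

\begin{algorithm}[H]
\begin{algorithmic}[1]
\State If $\mathcal B$ is empty or $d \leq 2$, return the exact volume.
\State Build the segment tree. Set $\eta = \epsilon/(2L)$ and $\theta = \eta^2/4096$.
\State For each leaf $u$, let $\mathcal S_u$ consist of the single pair $(|I_u|, H_u)$.
\For{each internal node $u$, from the bottom up}
\State Let $\mathcal G_u$ list the pairs $(w, U \cup H_u)$, for all children $v$ of $u$ and all $(w,U)$ in $\mathcal S_v$.
\State For all sets $U, U'$ of $\mathcal G_u$, including $U = U'$, call VOLUME$(d-1, U \cup U', \theta)$.
\State Apply COMPRESS to $\mathcal G_u$ with these estimates and error $\eta$, obtaining $\mathcal S_u$.
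\EndFor
\State Return the sum of $w \cdot \text{VOLUME}(d-1, U, \theta)$ over all $(w,U)$ in $\mathcal S_{\text{root}}$.
\end{algorithmic}
\caption{VOLUME$(d, \mathcal B, \epsilon)$}
\end{algorithm}

\begin{proposition}
\label{prop:correct}
$\mathrm{VOLUME}(d, \mathcal B, \epsilon)$ returns an $\epsilon$-estimate of the volume $V$ of the union of $\mathcal B$.
\end{proposition}
\begin{proof}
We use induction on $d$, so we may assume that the recursive calls return $\theta$-estimates. Let $\mathcal F_u$ be the family we would obtain at $u$ if we never compressed. The family $\mathcal F_{\text{root}}$ has one pair for each elementary interval, consisting of its length and the cross-section of the union over it. Hence $V = \Phi_{\mathcal F_{\text{root}}}(\emptyset)$.

If $u$ has children $v, v'$, then for every set $H$,
\begin{align*}
\Phi_{\mathcal F_u}(H) &= \Phi_{\mathcal F_v}(H_u \cup H) + \Phi_{\mathcal F_{v'}}(H_u \cup H), \\
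\Phi_{\mathcal G_u}(H) &= \Phi_{\mathcal S_v}(H_u \cup H) + \Phi_{\mathcal S_{v'}}(H_u \cup H).
\end{align*}
So Theorem~\ref{thm:compress} and induction on the height $h$ of $u$ give
$$
(1-\eta)^h \, \Phi_{\mathcal F_u}(H) \leq \Phi_{\mathcal S_u}(H) \leq (1+\eta)^h \, \Phi_{\mathcal F_u}(H) \qquad \text{for every $H$.}
$$
The root has height at most $L-1$, and the output is a $\theta$-estimate of $\Phi_{\mathcal S_{\text{root}}}(\emptyset)$, where $\theta \leq \eta$. The output is thus at least $(1-\eta)^L V \geq (1-\epsilon) V$ and at most $(1+\eta)^L V \leq e^{\epsilon/2} V \leq (1+\epsilon) V$.
\end{proof}

\begin{theorem}
\label{thm:main}
For every fixed $d \geq 3$, there is a deterministic algorithm which computes an $\epsilon$-estimate of the volume of a union of $n$ boxes in $\R^d$ in time
$$
O\bigl( n \, (\epsilon^{-1} \log^2 n)^{2^d - 4} \bigr).
$$
For $d = 3$, the time is $O(n \epsilon^{-4} \log^6 n)$.
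\end{theorem}
\begin{proof}
It remains to bound the running time of VOLUME. Let $f_d(\epsilon)$ be its worst-case time per box, over non-empty instances with at most $n$ boxes. The area of a union of $m$ rectangles can be computed deterministically in $O(m \log (m+1))$ time \cite{bentley, ps}, so $f_2 = O(L)$.

Consider an instance with $m$ boxes in dimension $d \geq 3$, and let $n_u$ be the number of boxes stored at $u$ or below it. If $B$ is stored strictly below $u$, then an endpoint of $I_B$ lies in the interior of $I_u$. This happens for at most two nodes of a level. So the numbers $n_u$ sum to at most $4m$ on each level. Furthermore $n_u \geq 1$ for an internal node $u$, because the point separating its children is an endpoint of some $I_B$.

The family $\mathcal G_u$ has size at most $2T$, where $T = O(L^2/\epsilon^2)$. At $u$ we therefore make $O(T^2)$ recursive calls, each on at most $n_u \leq n$ boxes, and spend $O(T^2 n_u)$ further time. The last line makes at most $T$ calls on at most $m$ boxes. Summing over the levels,
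$$
f_d(\epsilon) \leq O(L^5 \epsilon^{-4}) \cdot f_{d-1}(\theta), \qquad \theta = \frac{\epsilon^2}{2^{14} L^2}.
$$
In particular $f_3(\epsilon) = O(L^6 \epsilon^{-4})$.

Let $\Lambda(\epsilon) = 2^{14} L^2/\epsilon$, so that $\Lambda(\theta) = \Lambda(\epsilon)^2$. We have $f_3(\epsilon) = O(\Lambda(\epsilon)^4)$, and for $d \geq 4$ induction gives
$$
f_d(\epsilon) = O\bigl( \Lambda(\epsilon)^4 \cdot \Lambda(\epsilon)^{2 (2^{d-1} - 4)} \bigr) = O\bigl( \Lambda(\epsilon)^{2^d - 4} \bigr).
$$
\end{proof}

The theorem covers the \emph{hypervolume indicator} of multi-objective optimization, which is the case where all boxes share a corner. For comparison, the exact algorithm of \cite{chan13} for this case takes $n^{d/3} \log^{O(1)} n$ time.

\subsection{Finding an uncovered point}
Deciding whether boxes cover a cube is already as hard as finding a clique \cite{chan10}. If an $\epsilon$ fraction of the cube is uncovered, then $O(1/\epsilon)$ random trials are likely to find a witness. We can now find one deterministically.

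\begin{proposition}
Let $d \geq 3$. Given $n$ boxes in $[0,1)^d$ whose union has volume at most $1 - \epsilon$, we can deterministically find a point of $[0,1)^d$ outside the union in $n (\log n/\epsilon)^{O(1)}$ time.
\end{proposition}
\begin{proof}
Start with $Q = [0,1)^d$. As long as some side of $Q$ has corner coordinates of input boxes in its interior, cut $Q$ in two at the median of these values. Clip the boxes to each part, and use Theorem~\ref{thm:main} to estimate the covered fraction of the part to within $\epsilon/(4dL)$. Replace $Q$ by the part with the smaller estimate.

The covered fraction of $Q$ is a weighted average of those of its parts, so it increases by at most $\epsilon/(2dL)$ in a step. There are at most $L$ steps for each axis, so it is at most $1 - \epsilon/2$ at the end. At that point each input box either contains $Q$ or misses it. Hence they all miss it.
\end{proof}

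\section{Approximating a set by unions of lines}
\label{sec:lines}
A selection of cross-sections is not stable under updates, since a few new boxes can cover exactly the cross-sections we selected. For the dynamic problem we need an approximation which remains valid against such boxes.

Let $X = [K]^k$, where $k$ is a constant. Inner products and norms on $X$ refer to counting measure. A \emph{line in direction $i$} is a set of $K$ points which agree outside coordinate $i$. An \emph{$i$-cylinder} is a union of lines in direction $i$, and a \emph{web} is a union of lines in any directions. These unions may be empty.

We will approximate a set $F \subseteq X$ by a signed sum of webs, as measured by intersections with other webs. The proof follows the weak regularity lemma of Frieze and Kannan \cite{fk}; for graphs, Fox, Lov\'asz and Zhao \cite{flz} gave a fast deterministic version and used it to count subgraphs. We need the error and the number of lines to scale with $|F|$, which may be much smaller than $|X|$. The first lemma adapts to this setting the repeated Cauchy--Schwarz argument of Babai, Nisan and Szegedy \cite{bns} (see also \cite{gowers}).

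\begin{lemma}
\label{lem:correlate}
Let $0 < \alpha \leq 1$ and $\sigma > 0$, and set $\tau = \alpha/(2k)$ and $\beta = 2^{-k} (\alpha/2)^{2^k}$. Given $\rho: X \rightarrow [-1,1]$ with $\|\rho\|_2^2 \leq \sigma$, we can do one of the following in $O(K^{2k})$ time:
\begin{enumerate}
\item[(a)] find a non-empty $J \subseteq [k]$, and an $i$-cylinder $P_i$ with $|P_i| \leq \sigma/\tau^2$ for each $i \in J$, such that $P = \bigcap_{i \in J} P_i$ satisfies $|\langle \rho, \one_P \rangle| \geq \beta \sigma$;
\item[(b)] correctly report that $|\langle \rho, \one_H \rangle| \leq 2^k \alpha \sigma$ for every web $H$ with $|H| \leq \sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z_i$ be the union of the lines in direction $i$ on which $|\rho|$ has average at least $\tau$. Each such line contributes at least $K \tau^2$ to $\|\rho\|_2^2$, so $|Z_i| \leq \sigma/\tau^2$. For $x, y \in X$ and $\omega \subseteq [k]$, let $x^{\omega}$ be the point which agrees with $y$ on $\omega$ and with $x$ elsewhere. For every non-empty $J \subseteq [k]$ and every $y \in X$, compute
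$$
\Psi(J,y) = \sum_{x \in X} \prod_{\omega \subseteq J} \psi_J(x^{\omega}), \qquad \text{where } \psi_J = \rho \prod_{i \in J} \one_{Z_i}.
$$
This takes $O(K^{2k})$ time.

\textbf{Case 1: some $\Psi(J,y)$ is at least $(\alpha/2)^{2^k} \sigma$.} For $i \in J$, let $\phi_i(x)$ be the product of $\psi_J(x^{\omega})$ over the non-empty $\omega \subseteq J$ with least element $i$. Then $\Psi(J,y) = \langle \psi_J, \prod_{i \in J} \phi_i \rangle$. Each $\phi_i$ has values in $[-1,1]$ and is constant on lines in direction $i$.

We replace the $\phi_i$ by indicator functions, one at a time. For a line $\lambda$ in direction $i$, let $c_{\lambda}$ be the sum of $\psi_J \prod_{j \neq i} \phi_j$ over $\lambda$. The inner product is at most $\sum_{\lambda} |c_{\lambda}|$ in absolute value. Let $P_i$ be the union of the lines with $c_{\lambda} > 0$, or of those with $c_{\lambda} < 0$, whichever contributes more to this sum. Replacing $\phi_i$ by $\one_{P_i}$ preserves at least half of the absolute value of the inner product. Since $\psi_J$ vanishes outside $Z_i$, we have $P_i \subseteq Z_i$. At the end $\psi_J = \rho$ on $P$, and we obtain (a).

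\textbf{Case 2: there is no such pair $J,y$.} We claim that (b) holds. Suppose instead that a web $H$ has $|H| \leq \sigma$ and $|\langle \rho, \one_H \rangle| > 2^k \alpha \sigma$. Write $H = H_1 \cup \dots \cup H_k$, where $H_i$ is an $i$-cylinder, and let $h_i = \one_{H_i}$. By inclusion-exclusion, some non-empty $J$ has $|\langle \rho, \prod_{i \in J} h_i \rangle| \geq \alpha \sigma$. The sum of $|\rho|$ over $H_i \setminus Z_i$ is at most $\tau |H_i| \leq \tau \sigma$, and therefore
$$
\Bigl| \Bigl\langle \psi_J, \prod_{i \in J} h_i \Bigr\rangle \Bigr| \geq \alpha \sigma - k \tau \sigma = \alpha \sigma/2.
$$

We now remove the cylinders one at a time. Suppose $|\langle \psi, \prod_{j \in J'} h_j \rangle| \geq a \sigma$, where each $h_j$ is the indicator of a $j$-cylinder of size at most $\sigma$. Pick $i \in J'$, let $u = \psi \prod_{j \in J' \setminus \{i\}} h_j$, and let $\bar u$ be obtained by averaging $u$ along each line in direction $i$. Then $a \sigma \leq |\langle u, h_i \rangle| = |\langle \bar u, h_i \rangle| \leq \|\bar u\|_2 \sqrt{\sigma}$, so
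$$
a^2 \sigma \leq \|\bar u\|_2^2 = \langle u, \bar u \rangle = \frac{1}{K} \sum_{y_i \in [K]} \sum_{x \in X} u(x) \, u(x^{\{i\}}).
$$
Fix a value $y_i$ for which the inner sum is at least $a^2 \sigma$. For $j \neq i$, the function $h_j(x) h_j(x^{\{i\}})$ is again the indicator of a $j$-cylinder of size at most $\sigma$. We are thus in the same situation, with $J' \setminus \{i\}$, $a^2$ and $\psi(x) \psi(x^{\{i\}})$ in place of $J'$, $a$ and $\psi$. After $|J|$ steps we obtain a point $y$ with $\Psi(J,y) \geq (\alpha/2)^{2^{|J|}} \sigma \geq (\alpha/2)^{2^k} \sigma$, a contradiction.
\end{proof}

\begin{theorem}
\label{thm:lines}
For $0 < \eta \leq 1/2$, there are an integer $M \leq \eta^{-O(1)}$ and coefficients $c_1, \dots, c_M \in [-1,1]$, depending only on $k$ and $\eta$, with the following property. Given $F \subseteq X$, we can find in $K^{2k} \eta^{-O(1)}$ time webs $G_1, \dots, G_M$, each given as a list of at most $M|F|/K$ lines, such that
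$$
\Bigl| \, |F \cap H| - \sum_{j=1}^M c_j |G_j \cap H| \, \Bigr| \leq \eta \, (|F| + |H|) \qquad \text{for every web $H$.}
$$
\end{theorem}
\begin{proof}
If $F$ is empty, take all $G_j$ empty. Otherwise let $\sigma = |F|/\eta^2$ and $\alpha = \eta^4/2^{k+1}$, let $\tau$ and $\beta$ be as in Lemma~\ref{lem:correlate}, and let $\gamma = \beta \tau^2$.

Start with $\rho = \eta \one_F$, so that $\|\rho\|_2^2 = \eta^2 |F| \leq \sigma$. Apply Lemma~\ref{lem:correlate} repeatedly until it reports (b). Whenever it returns a set $P$, let $s$ be the sign of $\langle \rho, \one_P \rangle$, subtract $s \gamma \one_P$ from $\rho$, and truncate the values of $\rho$ to $[-1,1]$.

The subtraction decreases $\|\rho\|_2^2$ by at least $2 \gamma \beta \sigma - \gamma^2 \sigma/\tau^2 = \gamma \beta \sigma$. Truncating a value of magnitude $1+z$ decreases it by at least a further $2z$. So the lemma remains applicable, there are at most $1/(\gamma \beta)$ rounds, and the total amount removed by truncation is at most $\eta^2 |F|/2$. At the end, writing $s_a$ and $P^{(a)}$ for the sign and set of round $a$, we have
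\begin{equation}
\label{eq:decomp}
\eta \one_F = \gamma \sum_a s_a \one_{P^{(a)}} + E + \rho, \qquad \|E\|_1 \leq \eta^2 |F|/2.
\end{equation}

Let $H$ be a web. If $|H| \leq \sigma$, then (b) gives $|\langle \rho, \one_H \rangle| \leq \eta^2 |F|/2$. If $|H| > \sigma$, then $|F| < \eta^2 |H|$, and $|\langle \rho, \one_H \rangle| \leq \eta \sqrt{|F| |H|} \leq \eta^2 |H|$. In either case, (\ref{eq:decomp}) yields
$$
\Bigl| \, |F \cap H| - \frac{\gamma}{\eta} \sum_a s_a |P^{(a)} \cap H| \, \Bigr| \leq \eta \, (|F| + |H|).
$$

It remains to turn the intersections into webs, using
$$
\one_{\bigcap_{i \in J} P_i} = \sum_{\emptyset \neq J' \subseteq J} (-1)^{|J'|+1} \, \one_{\bigcup_{i \in J'} P_i}.
$$
This gives at most $2^k/(\gamma \beta)$ webs in total. Each has coefficient $\pm \gamma/\eta \in [-1,1]$ and is listed with at most $k |F|/(\eta^2 \tau^2 K)$ lines. Let $M$ be the least even integer which is at least $2^{k+1}/(\gamma \beta)$ and at least $k/(\eta \tau)^2$. Set half of the $c_j$ to $\gamma/\eta$ and half to $-\gamma/\eta$. Place each web in a position of the correct sign, and leave the other positions empty.
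\end{proof}

\section{Insertions and deletions}
\label{sec:dynamic}
We now maintain the volume of the union of a multiset of boxes, which starts empty and changes by one box at a time. Randomized algorithms achieve polylogarithmic update time: see Tirthapura and Woodruff \cite{tw} for boxes on a grid, and Bhore, Bringmann, Chan and Wang \cite{bbcw} for general objects. An exact algorithm would solve the static problem in dimension $d+1$ by a sweep, so it faces the same obstacle from clique detection as before.

\subsection{Cells}
We begin with boxes of a special form. Let $\ell \geq 1$ be a constant, let $K \geq 2$ be an integer, and let $\Omega = [0, K^{\ell})^d$. A \emph{shape} is a vector $s \in \{0, \dots, \ell\}^d$. A \emph{cell} of shape $s$ is a box $\prod_i [a_i K^{s_i}, (a_i+1) K^{s_i}) \subseteq \Omega$ with integers $a_i$. The cells of any one shape partition $\Omega$.

List the shapes as $s^1, \dots, s^R$ in non-decreasing order of coordinate sum; here $R = (\ell+1)^d$ is a constant. We use Theorem~\ref{thm:lines} to trade the cells of each shape for cells of later shapes.

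\begin{proposition}
\label{prop:cells}
For each $t \in [R]$ there is a constant $C_t$, independent of $K$ and $\epsilon$, and a deterministic data structure $\mathcal D_t(\epsilon)$ which maintains an $\epsilon$-estimate of the volume of the union of a multiset of cells with shapes in $\{s^t, \dots, s^R\}$. Its initialization time is $O(\epsilon^{-C_t})$ and its amortized update time is $O(K^{2d} \epsilon^{-C_t})$.
\end{proposition}
\begin{proof}
We use downward induction on $t$. For $t = R$ the only cell is $\Omega$, and a counter suffices. So let $t < R$, $s = s^t$ and $I = \{ i : s_i < \ell \}$; note that $I$ is non-empty. Let $F$ be the union of the current cells of shape $s$, let $H$ be the union of the others, and let $V = \vol(F \cup H)$. Set $\eta = \epsilon/10$, and take $M$ and $c_1, \dots, c_M$ from Theorem~\ref{thm:lines} with $k = |I|$.

A \emph{block} is a cell of shape $s + \sum_{i \in I} e_i$. We identify the cells of shape $s$ inside a block with the points of $X = [K]^I$. A line in direction $i$ then corresponds to a cell of shape $s + e_i$, which comes later in our list.

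\textbf{The data structure.} We keep the multiplicities of the cells of shape $s$ in a balanced search tree, and so we know $\vol(F)$ exactly. For a block $Q$, let $F_Q \subseteq X$ be the set of these cells which are present in $Q$. For each block touched so far we store, in a second search tree, a \emph{snapshot} $\tilde F_Q$ of $F_Q$, the webs $G_{Q,1}, \dots, G_{Q,M}$ which Theorem~\ref{thm:lines} produces from $\tilde F_Q$, and the number $b_Q$ of changes to $F_Q$ since the snapshot was taken. Snapshots are initially empty. As soon as $b_Q > \eta |\tilde F_Q|$, we \emph{rebuild} the block: we set $\tilde F_Q = F_Q$, recompute the webs, and reset $b_Q$.

Let $\tilde F \subseteq \Omega$ be the union of all snapshots, and let $G_j \subseteq \Omega$ be the union over all blocks $Q$ of the cells corresponding to the lines of $G_{Q,j}$. Each of the $2M+1$ sets $H$, $G_j$ and $G_j \cup H$ is given by a multiset of cells with shapes later than $s$. We maintain each of them in a copy of $\mathcal D_{t+1}(\theta)$, where $\theta = \epsilon/(24 M^2)$. After every update we evaluate
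\begin{equation}
\label{eq:estimator}
\vol(F) + \vol(H) - \sum_{j=1}^M c_j \bigl( \vol(G_j) + \vol(H) - \vol(G_j \cup H) \bigr),
\end{equation}
using the estimates from these copies, and report the result.

\textbf{The error.} Between updates, every block has $|F_Q \triangle \tilde F_Q| \leq \eta |\tilde F_Q|$. Hence
\begin{equation}
\label{eq:sizes}
\vol(\tilde F) \leq 2V, \qquad \vol(F \triangle \tilde F) \leq 2 \eta V, \qquad \vol(G_j) \leq M \vol(\tilde F) \leq 2MV.
\end{equation}

Fix a block $Q$ and an offset $o \in \prod_{i=1}^d [0, K^{s_i})$. For $x \in X$, let $\pi(x)$ be the point at offset $o$ from the lower corner of the cell $x$ of $Q$. We claim that $\pi^{-1}(H)$ is a web. Indeed, suppose $\pi(x)$ lies in a cell $C$ of a later shape $s'$. By our ordering, $s'_i > s_i$ for some $i$, and this $i$ belongs to $I$. The $i$th side of $C$ then contains the $i$th side of $Q$. So $\pi$ maps the whole line through $x$ in direction $i$ into $C$, which proves the claim.

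We also have $\pi^{-1}(\tilde F) = \tilde F_Q$ and $\pi^{-1}(G_j) = G_{Q,j}$. Apply the inequality of Theorem~\ref{thm:lines} to the web $\pi^{-1}(H)$, integrate over $o$, and sum over $Q$. This gives
$$
\Bigl| \vol(\tilde F \cap H) - \sum_j c_j \vol(G_j \cap H) \Bigr| \leq \eta \bigl( \vol(\tilde F) + \vol(H) \bigr) \leq 3 \eta V.
$$
Since $V = \vol(F) + \vol(H) - \vol(F \cap H)$, it follows from (\ref{eq:sizes}) that the exact value of (\ref{eq:estimator}) is within $5 \eta V = \epsilon V/2$ of $V$. The expression has $3M+1$ estimated terms, each at most $3MV$. Estimating them adds an error of at most $12 M^2 \theta V = \epsilon V/2$.

\textbf{The running time.} Apart from the work inside the copies, an update needs $O(1)$ search tree operations, each costing $O(\log K)$, at most one rebuild, and one evaluation of (\ref{eq:estimator}). This takes $K^{2d} \epsilon^{-O(1)}$ time.

Next we count the updates passed to the copies. An update with a later shape is passed to $M+1$ of them. When a block is rebuilt, its old snapshot has size less than $b_Q/\eta$, and its new snapshot has size less than $2 b_Q/\eta$. For each $j$ we thus delete and insert at most $3 M b_Q/\eta$ lines, in each of two copies. Charging these to the $b_Q$ changes since the previous rebuild, we see that each update causes at most $6 M^2/\eta$ updates of the copies in the amortized sense. This number does not depend on $K$. Since $M$, $1/\eta$ and $1/\theta$ are all $\epsilon^{-O(1)}$, both time bounds follow from those for $\mathcal D_{t+1}(\theta)$.
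\end{proof}

\begin{proposition}
\label{prop:grid}
Fix $\delta > 0$, and let $\Delta \geq 2$ be an integer. For boxes with integer corners in $[0,\Delta]^d$, an $\epsilon$-estimate of the volume of the union can be maintained deterministically with initialization time $\epsilon^{-O(1)}$ and amortized update time $\Delta^{\delta} \epsilon^{-O(1)}$.
\end{proposition}
\begin{proof}
Take $\ell = \lceil 3d/\delta \rceil$ and $K = \lceil \Delta^{1/\ell} \rceil$. Each side of a box splits into at most $2 \ell K$ intervals of the form $[a K^r, (a+1) K^r)$, so the box splits into $O(K^d)$ cells. We insert or delete these in $\mathcal D_1(\epsilon)$. The amortized cost is $K^{3d} \epsilon^{-O(1)}$, and $K^{3d} = O(\Delta^{\delta})$.
\end{proof}

\subsection{Arbitrary boxes}
To remove the grid, we use the observation of \cite{blnrw} that two boxes with very different side lengths have a negligible intersection.

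\begin{theorem}
\label{thm:dynamic}
For every fixed $d \geq 1$ and $\delta > 0$, there is a deterministic data structure which, given $n$ and $\epsilon$, maintains an $\epsilon$-estimate of the volume of a union of at most $n$ boxes in $\R^d$ under insertions and deletions, in amortized time $n^{\delta} \epsilon^{-O(1)}$ per update.
\end{theorem}
\begin{proof}
Let $V$ be the current volume, and let $N = \lceil c n^3/\epsilon \rceil$ for a large constant $c$. The \emph{type} of a box with side lengths $\lambda_1, \dots, \lambda_d$ is the vector $(\lfloor \log_N \lambda_1 \rfloor, \dots, \lfloor \log_N \lambda_d \rfloor)$. If the types of two boxes differ by at least $2$ in some coordinate, then their sides in that coordinate differ by a factor of at least $N$, and their intersection has volume at most $V/N$. Call a point \emph{bad} if it lies in such an intersection. The bad points have volume at most $n^2 V/N$.

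A \emph{window} is a product $W = W_1 \times \dots \times W_d$, where each $W_i$ consists of one integer or of two consecutive integers. Let $\sgn(W) = \prod_i (-1)^{|W_i|}$, and let $A_W$ be the union of the boxes with type in $W$. Each box belongs to $3^d$ windows. We claim that
\begin{equation}
\label{eq:windows}
\Bigl| \sum_W \sgn(W) \vol(A_W) - V \Bigr| = O(n^3 V/N), \qquad \sum_W \vol(A_W) = O(V).
\end{equation}

To see this, consider a covered point $x$ which is not bad, and let $Y$ be the set of types of the boxes containing $x$. For any non-empty $Y' \subseteq Y$, the sum $\sum_{W \supseteq Y'} \sgn(W)$ factors over the coordinates. A coordinate contributes $2 - 1 = 1$ if $Y'$ takes one value there, and it contributes $1$ if $Y'$ takes two consecutive values. So this sum equals $1$, and inclusion-exclusion gives
$$
\sum_W \sgn(W) \one_{A_W}(x) = \sum_{\emptyset \neq Y' \subseteq Y} (-1)^{|Y'|+1} \sum_{W \supseteq Y'} \sgn(W) = 1.
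$$
Moreover, $x$ lies in at most $5^d$ of the sets $A_W$. A bad point lies in at most $3^d n$ of them, and an uncovered point lies in none. Integrating proves (\ref{eq:windows}).

Now fix a window $W$, and measure coordinate $i$ in units of $N^{\min W_i - 1}$. In these units, the boxes of $W$ have side lengths in $[N, N^3)$. Round their corners down to integers. Each box changes by a set whose original volume is $O(V/N)$, so the numbers $\vol(A_W)$ change by $O(nV/N)$ in total. Next, partition space into tiles with sides of $N^3$ units. A rounded box meets at most $2^d$ tiles.

For each non-empty pair of a window and a tile, we keep the rounded boxes, clipped to the tile, in the data structure of Proposition~\ref{prop:grid}, with $\Delta = N^3$, error $\epsilon/c$ and exponent $\delta/9$. There are $O(n)$ such pairs. We keep them in a balanced search tree, creating and discarding them as needed. We maintain the sum of their estimates, converted to the original units and multiplied by $\sgn(W)$. By (\ref{eq:windows}), this sum differs from $V$ by $O(\epsilon V/c)$, which is at most $\epsilon V$ for $c$ large enough.

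An update affects at most $6^d$ pairs. Its amortized cost is $O(\log n) + N^{\delta/3} \epsilon^{-O(1)} = n^{\delta} \epsilon^{-O(1)}$.
\end{proof}

Since the data structure is deterministic, its guarantee holds even when updates are chosen with knowledge of the earlier answers. We leave open whether deterministic polylogarithmic update time is possible, and whether the exponent $2^d - 4$ in Theorem~\ref{thm:main} can be made polynomial in $d$.

\end{document}
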